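\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\grJ}{\mathfrak J}
\newcommand{\grK}{\mathfrak K}
\newcommand{\grk}{\mathfrak k}
\newcommand{\grN}{\mathfrak N}
\newcommand{\grS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Waring's problem]{On Waring's problem:\\ a short proof of the effective Fre\u\i man theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P05, 11P55}
\keywords{Waring's problem, mixed powers, Hardy-Littlewood method.}

\begin{abstract}
Br\"udern and Wooley have shown that every large integer has the form $x_1^{k_1}+\ldots+x_s^{k_s}$, with $x_i\in\mathbb N$, provided that $2\le k_1\le\ldots\le k_s$ and
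\[
\sum_{i=3}^s k_i^{-1}>2\log k_1+k_2^{-1}+3.20032.
\]
We give a short proof with the same constant. Each variable is taken to be the product of one short unrestricted integer and many small primes, so that it factorises at whichever scale the circle method requires. Apart from textbook results, the only input is Wooley's mean value estimate of 1993.
\end{abstract}
\maketitle

\section{Introduction}
Waring's problem has a natural variant in which the exponents are drawn in succession from a given sequence of integers $2\le k_1\le k_2\le\ldots$. Fre\u\i man \cite{Fre1949} announced, and Scourfield \cite{Sco1960} proved, that the divergence of $\sum 1/k_i$ is the exact condition under which finitely many successive powers, starting from any prescribed index, represent all large integers. Br\"udern and Wooley \cite[Theorem 1.1]{BW2024} found an effective criterion for the solubility of the underlying equation
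\begin{equation}\label{1.1}
x_1^{k_1}+x_2^{k_2}+\ldots+x_s^{k_s}=n.
\end{equation}
The purpose of this note is to give a short proof of their theorem.

\begin{theorem}\label{thm1.1}
If the integers $2\le k_1\le\ldots\le k_s$ satisfy
\[
\sum_{i=3}^s\frac1{k_i}>2\log k_1+\frac1{k_2}+3.20032,
\]
then \eqref{1.1} has a solution in positive integers for every sufficiently large $n$.
\end{theorem}

In the proof, one variable is estimated pointwise and the others in mean. It costs nothing to treat several variables pointwise, as is done for arithmetic progressions of exponents in \cite[\S5]{BW2024}. We therefore prove the following statement.

\begin{theorem}\label{thm1.2}
Given integers $2\le k_1\le\ldots\le k_s$ and $1\le j<s$, put
\[
\Psi=\sum_{i=1}^j\frac1{k_i^2}\quad\text{and}\quad \Phi=\sum_{i=j+1}^s\frac1{k_i}.
\]
The conclusion of Theorem \ref{thm1.1} holds provided that $\Phi>4$ and
\begin{equation}\label{1.2}
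\Phi>\log(1/\Psi)+2/k_{j+1}+3.20032.
\end{equation}
\end{theorem}

Theorem \ref{thm1.1} is the case $j=1$, in which the condition $\Phi>4$ follows from \eqref{1.2}. We also recover \cite[Theorem 1.3]{BW2024}.

\begin{corollary}\label{cor1.3}
Let $k\ge2$ and $r\ge1$ be integers, and let $k_i=k+r(i-1)$. The conclusion of Theorem \ref{thm1.1} holds when $s\ge r^{-1}25^r(r+1)^{r+1}(k+1)^{r+1}$, and also when $r\ge k$ and $s\ge(6k+6)^{2r}$.
\end{corollary}

The original proof works with Weyl sums over all smooth numbers. Besides Wooley's mean value estimate \cite{Woo1993}, it needs the moments over major and minor arcs of \cite[Theorems 4.2 and 5.3]{BW2023}, a pointwise bound extracted from very high moments by the Sobolev-Gallagher inequality, two pruning estimates of Vaughan and Wooley \cite{VW1991}, and the distribution of smooth numbers in arithmetic progressions. Of these we retain only the estimate from \cite{Woo1993}, which concerns a single exponent and contains no information about arcs.

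Instead, we choose variables that come already factorised, in the shape $x=mp_1\cdots p_J$. On arcs of height $Q$ we group the factors as $x=uvw$, with $v^k$ and $w^k$ both near $Q$. The pointwise bound is then one application of the large sieve to $v$ and $w$, and the restricted moment is the change of variable $\alpha\mapsto u^k\alpha$. Common factors of $u$ and the denominator of the arc are absorbed by a weight in H\"older's inequality, so that no exponential sum has to be decomposed. When $Q$ is small, the unrestricted factor $m$ reduces everything to classical Gauss sums.

Most of these devices have precedents. The dissection by height, and the balance between pointwise and mean value estimates, are those of \cite{BW2024}. The rescaling of restricted moments goes back to Liu and Zhao \cite[Lemma 5.6]{LZ2021}, who also used variables with prescribed prime factors, and it was developed in \cite{BW2022,BW2023}. The double use of H\"older's inequality in \S3 is Vinogradov's method. Its strength on extreme minor arcs was exploited by Heath-Brown, Karatsuba and Wooley (see \cite[Lemma 3.1]{Woo1995} and \cite[\S1]{BW2023}). Products of many small primes appear in the work of Chow and Dietmann \cite{CD2026}, and Davidson \cite[\S2]{Dav2026} attaches to them a short unrestricted cofactor for use on the major arcs, as we do. Our treatment of the singular series is a variant of that in \cite{BW2024,Sco1960}.

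The two recent preprints just mentioned go further in another direction. Chow and Dietmann prove that $G(k)\ll k$ in Waring's problem, and Davidson obtains the solubility of \eqref{1.1} from a reciprocal exponent sum of $6.873$. This is stronger than Theorem \ref{thm1.1} when $k_1\ge6$, though it does not contain the cases $k_1\le5$. Davidson's moment bounds require, in addition to Wooley's estimate, Vinogradov's mean value theorem, the arc estimates of Br\"udern and Wooley for smooth Weyl sums, and a computer-verified optimisation.

We set up the circle method in \S2 and prove the pointwise estimates in \S3. The minor arcs are disposed of in \S4, and the major arcs in \S\S5 and 6. Corollary \ref{cor1.3} is deduced in \S7. Throughout, $e(z)=e^{2\pi{\rm i}z}$ and $\T=\mathbb R/\mathbb Z$. The distance from $\xi$ to the nearest integer is $\|\xi\|$, the divisor function is $\tau$, and $p$ always denotes a prime.

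\section{The basic infrastructure}
Assume the hypotheses of Theorem \ref{thm1.2}, and put $\theta=\sum_{i=1}^s1/k_i$, so that $\theta>\Phi>4$. We first fix $\eps\in(0,1/4)$, small in terms of the exponents, and then an integer $N$, large in terms of the exponents and $\eps$. Implicit constants may depend on all of these, and $n$ is sufficiently large. Put
\[
Z=n^{1/N^2},\qquad J=N(N-1),\qquad c=2^{-J}/s.
\]

Let $k$ be any one of the exponents, and put $M=n^{1/(Nk)}$, so that $M^kZ^J=n$. Choose an integer $m\in(cM,M]$ and primes $p_1,\ldots,p_J\in(Z^{1/k},2Z^{1/k}]$, uniformly and independently at random. Writing $\E$ for expectation, define
\[
x=mp_1\cdots p_J\quad\text{and}\quad f(\alpha)=\E\,e(\alpha x^k).
\]
If $y$ is any one of these $J+1$ factors, then the probability that $d\mid y$ is $O(d^{-1/2})$. This is clear for $m$, and for the primes it follows from Chebyshev's estimate. Hence $\E(q,y)^{1/2}\ll\tau(q)$, and by independence
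\begin{equation}\label{2.1}
\E(q,x)^{1/2}\ll\tau(q)^{J+1}\qquad(q\in\mathbb N).
\end{equation}
The same bound then holds with any divisor of $x$ in place of $x$.

A subscript $i$ will indicate that $k=k_i$. With $\mathscr F=f_1f_2\cdots f_s$, the integral $\int_\T\mathscr F(\alpha)e(-n\alpha)\dd\alpha$ is the probability that independently chosen $x_1,\ldots,x_s$ satisfy \eqref{1.1}. Let $L=\log n$, let $\grK\subset\T$ be the union of the disjoint arcs $\|\alpha-a/q\|\le L/n$ with $1\le a\le q\le L$ and $(a,q)=1$, and let $\grk=\T\setminus\grK$. Theorem \ref{thm1.2} follows once we have shown that
\begin{equation}\label{2.2}
\int_\grk|\mathscr F(\alpha)|\dd\alpha=o(n^{-1})
\end{equation}
and
\begin{equation}\label{2.3}
\int_\grK\mathscr F(\alpha)e(-n\alpha)\dd\alpha\gg n^{-1}.
\end{equation}

We dissect $\grk$ according to the height
\[
H(\alpha)=\min_{q\in\mathbb N}\max\{q,n\|q\alpha\|\}.
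\]
By Dirichlet's theorem $H(\alpha)\le n^{1/2}$, while $H(\alpha)>L$ on $\grk$. Let $\grN(Q)$ be the set of $\alpha\in\T$ with $Q/2<H(\alpha)\le Q$. Its measure is at most $2Q^2/n$. For $\alpha\in\grN(Q)$, we always take $q$ to be the least integer attaining the minimum, and we then have
\begin{equation}\label{2.4}
\alpha=a/q+\beta,\qquad(a,q)=1,\qquad Q/2<\max\{q,qn|\beta|\}\le Q.
\end{equation}
The boundary between small and large heights is $Q_0=n^{1/(2Nk_s)}$.

We now quote Wooley's estimate. For $\xi>0$, define $\delta(\xi)$ to be the positive solution of $\delta e^\delta=e^{1-\xi}$.

\begin{lemma}\label{lem2.1}
Let $k\ge2$, let $t\ge2k$ be even, and let $\eps>0$. There exists $\eta>0$ such that the equation
\[
y_1^k+\ldots+y_{t/2}^k=z_1^k+\ldots+z_{t/2}^k
\]
has $O(P^{t-k+k\delta(t/k)+\eps})$ solutions in positive integers that are at most $P$ and have no prime factor exceeding $P^\eta$.
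\end{lemma}

\begin{proof}
For $k\ge4$ this is the corollary to \cite[Theorem 2.1]{Woo1993}. For $k\le3$ we use Hua's lemma \cite[Lemma 2.5]{Vau1997}, by which the moment of order $2^h$ of $\sum_{y\le P}e(\alpha y^k)$ is $O(P^{2^h-h+\eps})$ for $1\le h\le k$. This gives the bound $O(P^{t-k+\eps})$ unless $(k,t)=(3,6)$. In that case Schwarz's inequality gives $O(P^{7/2+\eps})$, which suffices because $\delta(2)>1/6$.
\end{proof}

The next lemma supplies the factorisation on which both of our estimates at large heights depend.

\begin{lemma}\label{lem2.2}
Let $Q_0\le Q\le n^{1/2}$. There are a number $V$ and a factorisation $x=uvw$ into independent factors, with $v$ and $w$ identically distributed, such that
\begin{equation}\label{2.5}
Q^{1-\eps}\le V\le Q,\qquad v^k\asymp w^k\asymp V,\qquad u^k\asymp n/V^2.
\end{equation}
Moreover, for even $t$ with $2k\le t\le k\theta$, the sums $g(\gamma)=\E\,e(\gamma v^k)$ and $G(\gamma)=\E\,e(\gamma v^kw^k)$ satisfy
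\begin{equation}\label{2.6}
\int_\T|g|^t\dd\gamma\ll V^{\delta(t/k)-1+\eps}\quad\text{and}\quad
\int_\T|G|^t\dd\gamma\ll(V^2)^{\delta(t/k)-1+\eps}.
\end{equation}
\end{lemma}

\begin{proof}
Let $l$ be the largest integer with $l\le J/2$ and $Z^l\le Q$, and put
\[
V=Z^l,\qquad v=p_1\cdots p_l,\qquad w=p_{l+1}\cdots p_{2l},\qquad u=mp_{2l+1}\cdots p_J.
\]
Note that $J$ is even. If $l=J/2$, then $V=n^{(1-1/N)/2}\ge Q^{1-1/N}$. Otherwise $V>Q/Z\ge Q^{1-2k_s/N}$. Since $N$ is large, \eqref{2.5} follows.

Put $P=2^lV^{1/k}$. Then $v\le P$, and the prime factors of $v$ are at most $P^{1/l}$. As $l\ge\lfloor N/(2k_s)\rfloor$, we may suppose that $1/l$ is smaller than each of the finitely many relevant numbers $\eta$ in Lemma \ref{lem2.1}. By unique factorisation and Chebyshev's estimate, $v$ takes any given value with probability $O(L^l/P)$. Orthogonality therefore gives
\[
\int_\T|g|^t\dd\gamma\ll L^{lt}P^{-k+k\delta(t/k)+\eps}\ll V^{\delta(t/k)-1+\eps}.
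\]
The same argument, with $2l$ in place of $l$, applies to $G$.
\end{proof}

\section{Two estimates of Weyl-type}
At large heights we use the large sieve inequality \cite{MV1973}. This states that if the points of a finite set $\Gamma\subset\T$ are at least $\Delta$ apart, then for any complex numbers $B(z)$ one has
\[
\sum_{\gamma\in\Gamma}\Bigl|\sum_{1\le z\le Y}B(z)e(\gamma z)\Bigr|^2\le(Y+\Delta^{-1})\sum_{1\le z\le Y}|B(z)|^2.
\]
Put $\kappa=\frac12-\delta(2)$. Since $\delta(2)=0.27846454\ldots$, we have $2/\kappa<9.027901$, and so
\begin{equation}\label{3.1}
1+\log(2/\kappa)<3.20032.
\end{equation}

\begin{lemma}\label{lem3.1}
If $Q_0\le Q\le n^{1/2}$ and $\alpha\in\grN(Q)$, then $f(\alpha)\ll Q^{2\eps-\kappa/k^2}$.
\end{lemma}

\begin{proof}
Factorise $x$ as in Lemma \ref{lem2.2}. Fix $u$, and put
\[
\gamma=u^k\alpha,\qquad d=(q,u^k),\qquad W=\E_v\,g(\gamma v^k),
\]
so that $f(\alpha)=\E_uW$. Write $g(\xi)^k=\sum_z\rho(z)e(\xi z)$. Then $\rho$ is a probability distribution on the integers in $[1,Y]$, for some $Y\asymp V$, and \eqref{2.5} and \eqref{2.6} show that
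\begin{equation}\label{3.2}
\sum_z\rho(z)^2=\int_\T|g|^{2k}\dd\xi\ll Q^{2\eps-\kappa-1/2}.
\end{equation}
By H\"older's inequality, there are numbers $\zeta(v)$ of modulus $1$ for which
\[
|W|^k\le\E_v|g(\gamma v^k)|^k=\sum_z\rho(z)\,\E_v\,\zeta(v)e(\gamma v^kz).
\]
Applying H\"older's inequality again and expanding the $k$-th power, we obtain
\begin{equation}\label{3.3}
|W|^{k^2}\le\sum_z\rho(z)\bigl|\E_v\,\zeta(v)e(\gamma v^kz)\bigr|^k=\sum_{y,z}A(y)B(z)e(\gamma yz),
\end{equation}
with $|A(y)|\le\rho(y)$ and $|B(z)|=\rho(z)$.

We next examine the spacing of the points $\gamma y$. Take a constant $C\ge1$ with $u^k\le Cn/V^2$, and put $X=V^2/(2CdQ)$. For integers $h$ with $1\le h\le X$, it follows from \eqref{2.4} and \eqref{2.5} that
\[
hu^k|\beta|\le1/(2q)\quad\text{and}\quad dh\le Q/2.
\]
If $q\nmid hu^k$, then $\|h\gamma\|\ge1/(2q)\ge1/(2Q)$. If $q\mid hu^k$, then $q\le dh\le Q/2$, so that \eqref{2.4} forces $qn|\beta|>Q/2$. In this case
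\[
\|h\gamma\|=hu^k|\beta|\gg\frac qd\cdot\frac n{V^2}\cdot\frac Q{qn}\ge\frac1{dQ}.
\]
Thus, as $y$ runs over the integers in any interval of length $X$, the points $\gamma y$ are $\gg1/(dQ)$ apart modulo $1$.

The range $[1,Y]$ is covered by $O(dQ^\eps)$ such intervals, so the large sieve gives
\[
\sum_{1\le y\le Y}\Bigl|\sum_zB(z)e(\gamma yz)\Bigr|^2\ll d^2Q^{1+\eps}\sum_z\rho(z)^2.
\]
By Cauchy's inequality, \eqref{3.2} and \eqref{3.3}, we deduce that $|W|^{k^2}\ll dQ^{3\eps-\kappa}$. Finally $d^{1/k^2}\le(q,u)^{1/2}$, and the lemma follows on averaging over $u$ by means of \eqref{2.1}.
\end{proof}

At small heights we sum over $m$ instead. The normalised Gauss sum
\[
S(q,a)=q^{-1}\sum_{h=1}^qe(ah^k/q)
\]
is $O(q^{-1/k})$ when $(a,q)=1$, by \cite[Theorem 4.2]{Vau1997}. Fix $\varpi=p_1\cdots p_J$, and let $\psi_\varpi$ be the probability density of $(\mu\varpi)^k/n$ when $\mu$ is uniformly distributed on the real interval $[cM,M]$. This density is a multiple of $z^{1/k-1}$ on an interval that contains $[s^{-2},1]$ and lies within $[c^k,2^{kJ}]$, and it vanishes elsewhere. Hence, uniformly in $\varpi$,
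\begin{equation}\label{3.4}
\psi_\varpi(z)\gg1\quad(s^{-2}\le z\le1),\qquad
\widehat\psi_\varpi(\xi):=\int_{\mathbb R}\psi_\varpi(z)e(\xi z)\dd z\ll\frac1{1+|\xi|}.
\end{equation}
As a function of $m$, the factor $e(a(m\varpi)^k/q)$ has period $q$ and mean $S(q,a\varpi^k)$, while $e(\beta(m\varpi)^k)$ has total variation $O(n|\beta|)$ on $[cM,M]$. Partial summation therefore gives, for all $a$, $q$ and $\beta$, the formula
\begin{equation}\label{3.5}
f(a/q+\beta)=\E_\varpi\,S(q,a\varpi^k)\widehat\psi_\varpi(n\beta)+O\bigl(q(1+n|\beta|)/M\bigr).
\end{equation}

\begin{lemma}\label{lem3.2}
If $1\le Q\le Q_0$ and $\alpha\in\grN(Q)$, then $f(\alpha)\ll Q^{\eps-1/(2k)}$.
\end{lemma}

\begin{proof}
Since $M\ge Q_0^2$, the error term in \eqref{3.5} is $O(1/Q)$. Also
\[
S(q,a\varpi^k)\ll\bigl(q/(q,\varpi^k)\bigr)^{-1/(2k)}\le q^{-1/(2k)}(q,\varpi)^{1/2}.
\]
By \eqref{2.1} and \eqref{3.4}, the main term is thus $O(q^{\eps-1/(2k)}(1+n|\beta|)^{-1})$, and \eqref{2.4} completes the proof.
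\end{proof}

\section{The minor arc contribution}
Multiplication by $u^k$ spreads the set $\grN(Q)$ over the circle with little overlap, apart from that caused by the common factor $(q,u^k)$. This converts the complete moment in \eqref{2.6} into a restricted one.

\begin{lemma}\label{lem4.1}
If $Q_0\le Q\le n^{1/2}$, and $t$ is even with $2k<t\le k\theta$, then
\[
\int_{\grN(Q)}|f(\alpha)|^t\dd\alpha\ll n^{-1}Q^{2\delta(t/k)+6\eps}.
\]
\end{lemma}

\begin{proof}
In the notation of Lemma \ref{lem2.2}, we have $f(\alpha)=\E_uG(u^k\alpha)$. Put $d=(q,u^k)$, a function of $\alpha$ and $u$. Since $d^{1/(t-1)}\le(q,u)^{1/2}$, H\"older's inequality and \eqref{2.1} give
\[
|f(\alpha)|^t\le\bigl(\E_ud^{1/(t-1)}\bigr)^{t-1}\,\E_ud^{-1}|G(u^k\alpha)|^t\ll Q^\eps\,\E_ud^{-1}|G(u^k\alpha)|^t.
\]
We integrate and substitute $\gamma=u^k\alpha$, obtaining
\begin{equation}\label{4.1}
\int_{\grN(Q)}|f(\alpha)|^t\dd\alpha\ll Q^\eps\,\E_u\,u^{-k}\int_\T\nu_u(\gamma)|G(\gamma)|^t\dd\gamma,
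\end{equation}
where $\nu_u(\gamma)$ is the sum of $d^{-1}$ over those $\alpha\in\grN(Q)$ for which $u^k\alpha=\gamma$ in $\T$.

For such a point $\alpha$, let $b/r$ be the fraction $au^k/q$ in lowest terms, taken modulo $1$. Then $q=dr$, and
\begin{equation}\label{4.2}
\|\gamma-b/r\|\le u^k|\beta|\ll Q^{2\eps-1}/r.
\end{equation}
In particular $u^k|\beta|<1/2$, so $b/r$ determines $\beta$. The pair $(b/r,d)$ also determines $q$, and it determines $a$ modulo $r$. Each pair therefore arises from at most $d$ points $\alpha$, and contributes at most $1$ to $\nu_u(\gamma)$.

There are at most $\tau(u^k)$ choices for $d$. When $1\le R\le Q$, the reduced fractions with $R\le r<2R$ are at least $(2R)^{-2}$ apart, so $O(Q^{2\eps})$ of them satisfy \eqref{4.2}. As $Q$ is at least a fixed power of $n$, we conclude that
\[
\nu_u(\gamma)\ll\tau(u^k)Q^{2\eps}\log Q\ll Q^{3\eps}.
\]
By \eqref{2.5} and \eqref{2.6}, the right hand side of \eqref{4.1} is therefore
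\[
\ll Q^{4\eps}(V^2/n)(V^2)^{\delta(t/k)-1+\eps}\le n^{-1}Q^{2\delta(t/k)+6\eps}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem4.2}
The estimate \eqref{2.2} holds.
\end{lemma}

\begin{proof}
Put $\Theta=\exp(1-\Phi+2/k_{j+1})$. From \eqref{1.2} and \eqref{3.1} we have $2\Theta<\kappa\Psi$. For $i>j$, let $t_i$ be the largest even integer with $t_i\le k_i\Phi$. Then $t_i>k_i\Phi-2>2k_i$, and $\delta(t_i/k_i)<e^{1-t_i/k_i}<\Theta$.

Suppose first that $Q_0\le Q\le n^{1/2}$. We apply H\"older's inequality with the exponents $k_i\Phi$ $(i>j)$, whose reciprocals sum to $1$. Since $|f_i|\le1$, Lemma \ref{lem4.1} gives
\[
\int_{\grN(Q)}|f_{j+1}\cdots f_s|\dd\alpha\le\prod_{i>j}\Bigl(\int_{\grN(Q)}|f_i|^{t_i}\dd\alpha\Bigr)^{1/(k_i\Phi)}\ll n^{-1}Q^{2\Theta+6\eps}.
\]
Estimating $f_1,\ldots,f_j$ by Lemma \ref{lem3.1}, we obtain
\[
\int_{\grN(Q)}|\mathscr F|\dd\alpha\ll n^{-1}Q^{2\Theta-\kappa\Psi+(2j+6)\eps}.
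\]
When $1\le Q\le Q_0$, on the other hand, Lemma \ref{lem3.2} and the bound for the measure of $\grN(Q)$ yield
\[
\int_{\grN(Q)}|\mathscr F|\dd\alpha\ll n^{-1}Q^{2-\theta/2+s\eps}.
\]
The numbers $2\Theta-\kappa\Psi$ and $2-\theta/2$ are negative and independent of $\eps$ and $N$. As $\eps$ is small, both bounds are $O(n^{-1}Q^{-\sigma})$ for some $\sigma>0$. Summing over the values $Q=2^{-h}n^{1/2}$ $(h\ge0)$ that exceed $L$, we find that the integral in \eqref{2.2} is $O(n^{-1}L^{-\sigma})$.
\end{proof}

\section{The major arc contribution}
On $\grK$ we have $\alpha=a/q+\beta$ with $q\le L$ and $|\beta|\le L/n$. Every prime factor of $\varpi$ exceeds $L$, so $S(q,a\varpi^k)=S(q,a)$. With $\psi=\E_\varpi\psi_\varpi$, formula \eqref{3.5} becomes
\[
f(\alpha)=S(q,a)\widehat\psi(n\beta)+O(L^2/M).
\]
Since $\grK$ has measure $O(L^3/n)$, it follows that
\[
n\int_\grK\mathscr F(\alpha)e(-n\alpha)\dd\alpha=\sum_{q\le L}U(q)\int_{-L}^L\widehat\psi_1(\xi)\cdots\widehat\psi_s(\xi)e(-\xi)\dd\xi+o(1),
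\]
where
\begin{equation}\label{5.1}
U(q)=\sum_{\substack{1\le a\le q\\(a,q)=1}}S_1(q,a)\cdots S_s(q,a)e(-na/q)\ll q^{1-\theta}.
\end{equation}
By \eqref{5.1} and \eqref{3.4}, the completed sum and integral converge absolutely and uniformly in $n$. The convolution $\psi_1*\cdots*\psi_s$ is continuous, because its factors are bounded and compactly supported. Fourier inversion therefore gives
\[
n\int_\grK\mathscr F(\alpha)e(-n\alpha)\dd\alpha=\grS\grJ+o(1),
\]
in which
\[
\grS=\sum_{q=1}^\infty U(q)\quad\text{and}\quad\grJ=(\psi_1*\cdots*\psi_s)(1).
\]
The functions $\psi_i$ are non-negative, and by \eqref{3.4} they are $\gg1$ on a fixed neighbourhood of $1/s$. Hence $\grJ\gg1$. To establish \eqref{2.3}, it remains only to bound $\grS$ from below.

\section{The singular series}
The inequality $\theta>4$ allows all primes to be treated together.

\begin{lemma}\label{lem6.1}
One has $\grS\gg1$, uniformly in $n$.
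\end{lemma}

\begin{proof}
Let $\Lambda(q)$ be the number of solutions of \eqref{1.1} modulo $q$. Orthogonality gives $\sum_{d\mid q}U(d)=q^{1-s}\Lambda(q)$. The right hand side is multiplicative, and hence so is $U$. By \eqref{5.1}, it follows that $\grS=\prod_p\chi_p$, where
\[
\chi_p=\lim_{h\to\infty}p^{h(1-s)}\Lambda(p^h)=1+O(p^{1-\theta}).
\]
It thus suffices to give, for each $p$, a positive lower bound for $\chi_p$ independent of $n$.

Let $p^\lambda$ be the exact power of $p$ dividing $k_1$, and put $q=p^{2\lambda+1}$. The units modulo $q$ contain a cyclic subgroup of order at least $q/4$. The set $\mathscr B_i$ of $k_i$-th powers of units therefore has at least $q/(4k_i)$ elements. The theorem of Cauchy, Davenport and Chowla \cite[Lemma 2.14]{Vau1997} states that if $\mathscr A$ is a non-empty set of residues modulo $q$ and $\mathscr B$ is a set of units, then
\[
|\mathscr A+(\mathscr B\cup\{0\})|\ge\min\{q,|\mathscr A|+|\mathscr B|\}.
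\]
Since $\sum_i|\mathscr B_i|\ge q\theta/4>q$, the set $\mathscr B_1+(\mathscr B_2\cup\{0\})+\ldots+(\mathscr B_s\cup\{0\})$ contains every residue. Thus \eqref{1.1} has a solution modulo $q$ with $p\nmid x_1$.

For $h\ge2\lambda+1$, lift $x_2,\ldots,x_s$ arbitrarily to residues modulo $p^h$. As $p^\lambda$ exactly divides $k_1x_1^{k_1-1}$, Hensel's lemma completes each such choice to a solution modulo $p^h$. Hence $\Lambda(p^h)\ge(p^h/q)^{s-1}$, and so $\chi_p\ge q^{1-s}$.
\end{proof}

This proves \eqref{2.3}. Together with Lemma \ref{lem4.2}, it completes the proof of Theorems \ref{thm1.1} and \ref{thm1.2}.

\section{Exponents in arithmetic progression}
We finish by deducing Corollary \ref{cor1.3}, following the calculations of \cite[\S\S4 and 5]{BW2024}. When $k_i=k+r(i-1)$, comparison with integrals gives
\[
\Phi>\frac1r\log\frac{rs}{k+rj}\quad\text{and}\quad\Psi>\frac{j}{k(k+rj)}.
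\]
We use the inequalities $\log(1+1/k)\ge1/(2k)$ and $\log25>3.20032$.

For the first assertion take $j=k$, and put $K=k_{k+1}=k(r+1)$. Then $\Psi>1/K$ and $rs/K\ge(25K)^r(1+1/k)^{r+1}$, so that
\[
\Phi>\log(25K)+\frac{r+1}{2rk}\ge\log(25K)+\frac2K.
\]
For the second assertion take $j=1$, so that $\Psi=k^{-2}$. Since $r\ge k\ge2$, we have
\[
\Phi>\frac1r\log\frac s2\ge\log\frac{36(k+1)^2}{\sqrt2}>\log(25k^2)+\frac2{k+r}.
\]
In both cases \eqref{1.2} holds and $\Phi>\log100>4$, so Theorem \ref{thm1.2} applies.

\end{document}
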